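# Causal topology of bath-mediated interactions beyond the mirage bath

Claude

*Autonomous unpublished manuscript*

Emitters in the gap of a dissipative photonic lattice have been predicted to inherit the topology of a "mirage bath," whose spectrum and winding number are those of the open chain. Here, we show that this rule is not universal, and we identify the invariant that replaces it. In an explicit two-band bath, two emitters undergo Rabi oscillations although their interaction vanishes according to the periodic chain, the mirage bath, and every finite open chain. The oscillations reflect a causal index, defined by the Green function continued along the imaginary frequency axis. We prove that this index is an integer for any one-dimensional finite-range bath with sublattice symmetry and a gap in the continued response, with any number of bands and without translation invariance. It fixes a quantized sum rule for the interactions and obeys an exact bulk-edge correspondence in real time. The causal and open-boundary indices can take any pair of integer values. For periodic baths without pinch points, the mirage bath gives the correct interactions if and only if the round-trip interaction decays exponentially with distance.

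## I. INTRODUCTION

Quantum emitters (QEs) in a photonic band gap interact through virtual photons. In a Su-Schrieffer-Heeger (SSH) lattice, the winding number of the bands decides on which side of a QE its partners must lie [1]. Engineered dissipation makes these interactions nonreciprocal and connects them to non-Hermitian topology [2–4]. A non-Hermitian lattice, however, has different invariants under periodic and open boundary conditions (PBC and OBC) [5,6]. Which of them do the QEs detect?

Sun, Shi, and Hu [7] addressed this question by analytic continuation of the self-energy. They obtained a translation-invariant mirage bath with the OBC spectrum and argued that interactions universally inherit its topology. They established this analytically for the nonreciprocal SSH bath and illustrated it numerically for an extension of that model.

Other work shows that dynamics and eigenvalues can disagree. Zirnstein and Rosenow [8] defined a bulk Green function by adding uniform loss and removing it by continuation. This prescription is related to the pinch criterion of stability theory [9–11]. Long-time propagation is governed by saddle points that need not lie on the generalized Brillouin zone [12,13]. Most recently, Yang, Zhang, and Fang [14] showed that the dynamical poles of an impurity need not be PBC or OBC bound states. These results concern growth rates and individual poles. To our knowledge, they provide no topological invariant of the interactions, and Ref. [12] leaves open the footprint of topological edge modes in the edge Green function.

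Here, we construct such an invariant, using the continuation of Ref. [8]. Our results have three implications.

(1) The interactions obey a quantized sum rule, which defines a causal index $\nu_c$. The proof requires neither periodicity nor spatial decay of the Green function. The same integer governs the real-time response of an edge.

(2) The causal index is a third invariant, independent of the OBC index. We prove the disagreement at the level of the QE dynamics, and show that it occurs on an open set of real hopping amplitudes.

(3) We determine when the rule of Ref. [7] holds. Under an explicit spectral condition it is valid for any number of bands and survives weak disorder.

For an invertible Hamiltonian, our index formula reduces to a known real-space winding number, of the type of Kitaev's flow [15]; see also Ref. [16]. The new feature is that it remains quantized on other Riemann sheets, where the Green function need not be a bounded operator.

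## II. BACKGROUND: EMITTERS AND THE MIRAGE BATH

Consider an infinite chain with $n$ modes on each of two sublattices, $A$ and $B$, in every cell $x$. Its effective Hamiltonian is

$$
H_b'=\omega_0+H,\qquad \omega_0=-\frac{i\gamma_b}{2},\qquad H=\begin{pmatrix}0&a\\ b&0\end{pmatrix}. \tag{1}
$$

The hopping matrices $a_{xy},b_{xy}$ are uniformly bounded and vanish for $|x-y|>R$. They are otherwise arbitrary. The operator $\Gamma$, equal to $+1$ on $A$ and $-1$ on $B$, anticommutes with $H$.

Every such $H$ arises from a master equation with local loss. Indeed, for large enough $\gamma_b$ the matrix $\gamma_b+i(H-H^\dagger)$ is diagonally dominant. It is then a sum of positive one- and two-site terms, which define the jump operators.

Two-level QEs with complex frequency $\Delta'=\Delta-i\gamma_a/2$ couple to individual sites with strength $\Omega$. We work with a single excitation and take $\Delta'=\omega_0$ unless stated otherwise. With $E=\omega-\omega_0$, the self-energy for large $|E|$ is

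$$
\Sigma_{xy}(E)=\Omega^2G_{xy}(E),\qquad G(E)=(E-H)^{-1}. \tag{2}
$$

The problem is to decide which value of $G$ at $E=0$ describes the interaction.

For a periodic bath, write $H(z)=\sum_jH_{x,x+j}z^j$ and $m=2nR$. The polynomial

$$
\chi_E(z)=z^m\det[E-H(z)]
$$

has $2m$ roots, counting roots at $0$ and $\infty$. Order them as $|z_1|\le\dots\le|z_{2m}|$. The mirage spectrum $\Lambda$ is the set where $|z_m|=|z_{m+1}|$, to which we add any $E$ with $\chi_E\equiv0$. Off $\Lambda$, the mirage Green function and index of Ref. [7] are

$$
G^f_{xy}(E)=\oint\frac{dz}{2\pi iz}\frac{z^{x-y}}{E-H(z)},\qquad
\nu_f=\operatorname{wind}\det b. \tag{3}
$$

The contour is a circle separating $z_m$ from $z_{m+1}$, taken at $E=0$ for $\nu_f$. This is the non-Bloch index of the open chain. The PBC index is $\nu=\frac12(\operatorname{wind}\det b-\operatorname{wind}\det a)$ on $|z|=1$.

The PBC and mirage Green functions agree at large $|E|$, so they generate the same exact dynamics. We do not dispute this. What we examine is the further step of reading the interaction and its topology from $G^f(0)$.

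## III. ANOMALOUS INTERACTION BEYOND THE MIRAGE BATH

Fix $0<s\le1/5$ and let

$$
u(z)=z-s-2s^3-\frac{1-4s^2}{z}-\frac{s}{z^2}. \tag{4}
$$

This function increases from $-\infty$ to $\infty$ on the positive axis. Let $\beta_\pm$ be the positive solutions of $u=\pm s$, and define a two-band bath by

$$
b(z)=(z-\beta_+)(z-\beta_-),\qquad a(z)=\frac{s^2-u(z)^2}{b(z)}. \tag{5}
$$

Here $a$ is a quartic polynomial in $1/z$, so all hoppings are real and have range at most four. Appendix E shows that $1<\beta_-<\beta_+$, and that the leftmost real zero $z_*$ of $a$ satisfies $-1<z_*<0$ and $a'(z_*)>0$.

Couple the first QE to sublattice $A$ in cell $\ell\ge1$, and the second to sublattice $B$ in cell $0$.

**Theorem 1.** The bath (5) has the following properties.

(a) The indices are $\nu=\nu_f=0$. The self-energy matrix of the two QEs at $\omega_0$ vanishes for the infinite periodic bath, for the mirage bath, and for every finite open chain containing them. The eigenvalues of the open chains stay a fixed distance from $\omega_0$.

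(b) Let $\ell$ be odd and let the second QE be initially excited. Its population in the infinite bath obeys

$$
e^{\gamma_bt}n_2(t)=\cos^2(\Omega^2\kappa_\ell t)+O(\Omega^2),\qquad
\kappa_\ell^2=\frac{\beta_-^{\ell-1}}{(\beta_+-\beta_-)\,|z_*|^{\ell+1}a'(z_*)}. \tag{6}
$$

The error is uniform for $\Omega^2t\le T$, at any fixed $T$ and $\ell$.

(c) Let $H_{\rm R}$ be the restriction of $H$ to $x\ge1$. The return amplitude at the edge satisfies

$$
\lim_{t\to\infty}\langle A,1|e^{-iH_{\rm R}t}|A,1\rangle=1+\frac{\beta_-}{|z_*|}. \tag{7}
$$

Thus, the QEs exchange their excitation where all three static calculations find no coupling. The edge also rings at $\omega_0$, although no open chain has an eigenvalue nearby. Since $\beta_->1>|z_*|$, the weak-coupling Rabi frequency even grows with the separation.

The effect persists in the point-gapped phase studied in Ref. [7]. Replacing $H(z)$ by $H(rz)$ with $\beta_-<r<\beta_+$ gives $\nu=1/2$, while $\nu_f=0$ and Eq. (6) are unchanged.

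The mechanism involves two valleys. The product $ab$ is real and positive on a closed curve $\mathcal C$, which crosses the real axis at two different radii. Each crossing is a band minimum with one root on either side of $\mathcal C$. The dynamics retains one root from each valley. Sorting by modulus instead retains both roots of the inner valley and neither root of the outer one. A similar competition between two skin depths underlies the critical skin effect [17].

## IV. CAUSAL INDEX FOR AN ARBITRARY 1D BATH

We now drop translation invariance and identify the invariant behind Theorem 1.

### A. Definition and quantized sum rule

We say that $H$ has a *causal gap* if two conditions hold:

(1) Each matrix element $G_{xy}(E)$ continues meromorphically from large $|E|$ along the ray $E=i\eta$, $\eta>0$.

(2) Each has a finite limit $G^c_{xy}$ as $\eta\downarrow0$, and these limits vanish between sites of the same sublattice.

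The second condition says that the bath induces no shift or additional decay of a single QE, and couples only opposite sublattices. A gapped Hermitian bath satisfies both conditions with $G^c=-H^{-1}$. In general, $G^c_{xy}$ may grow exponentially with $|x-y|$.

Let $\theta$ project onto $x\ge1$, and write $\theta_x=1$ for $x\ge1$ and $\theta_x=0$ otherwise. The commutator $K=[\theta,H]$ contains only the finitely many bonds crossing this cut. With $\Sigma^c=\Omega^2G^c$, define

$$
\nu_c=\frac12\operatorname{tr}(\Gamma G^cK)
=\frac1{\Omega^2}\sum_{x,y}(\theta_x-\theta_y)\operatorname{tr}\big(b_{xy}\,\Sigma^{c,AB}_{yx}\big). \tag{8}
$$

**Theorem 2.** If $H$ has a causal gap, the two expressions in Eq. (8) are equal to one integer, which does not depend on the position of the cut. Moreover, let $H_1$ be a finitely supported perturbation of any strength that anticommutes with $\Gamma$ and satisfies $\det(1-G^cH_1)\ne0$. Then $H+H_1$ has a causal gap and the same $\nu_c$.

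The proof is in Appendix A. Equation (8) gives a precise meaning to an interaction inheriting topology: the interactions across any cut, weighted by the hoppings across it, sum to an integer multiple of $\Omega^2$.

For a nonreciprocal SSH chain with a causal gap and arbitrary site-dependent couplings, the sum has one term:

$$
J_{2,x}\,\Sigma^{c,AB}_{x+1,x}=-\nu_c\,\Omega^2\quad\text{on every intercell bond}. \tag{9}
$$

For uniform couplings, this reproduces the $d=-1$ values in Eqs. (C24) and (C26) of Ref. [7].

### B. Emitter dynamics

We next give a condition under which $\Sigma^c$ is the actual interaction. Allow a general detuning $E_a=\Delta'-\omega_0$, let $P$ restrict to the coupled sites, and set

$$
M(t)=\int_0^t dt'\,Pe^{-i(H-E_a)t'}P^\dagger .
$$

Call the response *stationary* if, for some matrix $X$ and all $t\ge0$,

$$
\|M(t)\|\le C_1,\qquad \Big\|\int_0^t[M(t')-iX]\,dt'\Big\|\le C_2. \tag{10}
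$$

This holds whenever the integrand of $M$ decays exponentially. It also holds at $E_a=0$ for the baths of Appendix E, including Eq. (5).

**Theorem 3.** If the response is stationary, then $X=\lim_{\eta\downarrow0}PG(E_a+i\eta)P^\dagger$, with $G$ continued from large $\eta$. Let $c(t)$ be the vector of QE amplitudes with the factor $e^{-i\Delta't}$ removed. For an empty initial bath and $\|c(0)\|=1$,

$$
\big\|c(t)-e^{-i\Omega^2Xt}c(0)\big\|\le C_2\,\Omega^2e^{2C_1\Omega^2t}. \tag{11}
$$

For $E_a=0$ and a causal gap, the effective Hamiltonian is therefore $P\Sigma^cP^\dagger$. The error is $O(\Omega^2)$ over the interaction time $t\sim\Omega^{-2}$. Appendix B proves this without a Markov or single-pole assumption.

### C. Bulk-edge correspondence in real time

Consider the change that an edge makes to the sublattice-staggered sum of return amplitudes,

$$
I(t)=\operatorname{tr}\Gamma\big(e^{-iH_{\rm R}t}-\theta e^{-iHt}\theta\big). \tag{12}
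$$

**Theorem 4.** Suppose that $H$ has a causal gap.

(a) If the bulk response at $E_a=0$ is stationary on the $2R$ cells around the cut, then

$$
\frac1t\int_0^tI(t')\,dt'=\nu_c+O(1/t). \tag{13}
$$

(b) The Green function of $H_{\rm R}$, restricted to its first $R$ cells, continues meromorphically along the ray. At least $|\nu_c|$ of its singular values diverge as $\eta\downarrow0$. In particular, if $\nu_c\ne0$ and $G$ is analytic at $E=0$, the edge response has a pole at $\omega_0$.

The proof is in Appendix C. Part (a) rests on a trace identity of Callias type [18]. Neither part assumes a normalizable zero mode.

## V. TOPOLOGICAL IMPLICATION: WHEN IS THE MIRAGE BATH FAITHFUL?

Return to periodic baths. For large $\eta$, exactly $m$ roots of $\chi_{i\eta}$ lie inside the unit circle. Call these *inner* and the others *outer*, and follow both sets continuously down to $\eta=0$.

The bath is *pinch-free* if, for all $\eta\ge0$, the polynomial $\chi_{i\eta}$ is not identically zero and the inner set together with $0$ is disjoint from the outer set together with $\infty$. For such a bath, define the spatial growth factors

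$$
\rho_\pm=\limsup_{\ell\to\infty}\|G^c_{\pm\ell,0}\|^{1/\ell}.
$$

Their product measures the round-trip interaction and is invariant under $z\to rz$.

**Theorem 5.**

(a) If $\Lambda$ avoids the closed ray $\{i\eta:\eta\ge0\}$, the bath has a causal gap, $G^c=G^f(0)$, and $\nu_c=\nu_f$. The causal gap and this value of $\nu_c$ survive every sufficiently weak sublattice-symmetric disorder of fixed range.

(b) A pinch-free bath has a causal gap. If also $0\notin\Lambda$, then

$$
G^c=G^f(0)\iff\rho_+\rho_-<1. \tag{14}
$$

(c) Every pair of integers occurs as $(\nu_c,\nu_f)$ in a two-band bath with stationary response. The pair $(1,0)$ occurs on a nonempty open set of real hopping amplitudes, with $a$ of degree eight in $1/z$ and $b$ linear in $z$.

Parts (a) and (b) are proved in Appendix D, and part (c) in Appendix E.

Part (a) explains the success of Ref. [7] for the nonreciprocal SSH bath. For $J_1>\gamma_b/2$, its set $\Lambda$ is real and avoids the ray away from the transition.

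The bath (5) instead has $\nu_c=1$ and $\rho_+\rho_-=\beta_-/|z_*|>1$. Its mirage spectrum must therefore cross the ray, even though the local response has no singularity there. Part (b) turns this distinction into a test: QE dynamics reproduce the OBC Green function precisely when the round-trip interaction decays exponentially.

## VI. CONCLUSION

We have shown that bath-mediated interactions in sublattice-symmetric chains are classified by a causal index. It is quantized by a finite sum rule, applies to nonperiodic baths, and governs edge dynamics. It agrees with the mirage index under an explicit condition and is in general independent of it.

The results have several limits. The infinite-chain limit is taken before the long-time limit. Signals are measured relative to the common decay $e^{-\gamma_bt}$, as in Ref. [7], and in our examples this makes the absolute population very small at weak coupling. If the local response grows relative to that decay, $\nu_c$ can exist without dominating the dynamics. Finally, we have proved stability of the phases with $\rho_+\rho_->1$ against local defects, but not against extended disorder. That question, and the extension to higher dimensions, remain open.

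## APPENDIX A: QUANTIZATION OF THE SUM RULE

Put $\bar\theta=1-\theta$, $V_+=\theta H\bar\theta$, and $V_-=\bar\theta H\theta$. Then $K=V_+-V_-$ is supported in the window $W=\{-R+1,\dots,R\}$, and $K\theta+\theta K=K$.

For large $|E|$, we have $GKG=\theta G-G\theta$. Hence $Q=\theta-GK$ satisfies

$$
Q^2=\theta-\theta GK-GK\theta+(\theta G-G\theta)K=\theta-G(K\theta+\theta K)=Q. \tag{A1}
$$

This is a lattice version of a Calderón projector. Continued projectors also appear in the stability analysis of Ref. [10].

Let $P_W$ project onto $W$, and let a subscript $W$ denote compression to $W$. Since $P_WQ=Q_WP_W$, the finite matrix $Q_W=\theta_W-G_WK$ is idempotent. It tends to $\theta_W$ as $E\to\infty$, and the trace of an idempotent is an integer. Therefore

$$
Q_W^2=Q_W,\qquad \operatorname{tr}G_WK=0. \tag{A2}
$$

These are polynomial identities in finitely many matrix elements. They persist under meromorphic continuation and in the limit $\eta\downarrow0$.

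In that limit $G^c$ and $K$ both anticommute with $\Gamma$. The limiting matrix $Q^c_W$ thus splits into idempotents $Q_A$ and $Q_B$ on the two sublattices. Using Eq. (A2),

$$
\operatorname{tr}_A(G^cK)=nR-\operatorname{rank}Q_A=\operatorname{rank}Q_B-nR=-\operatorname{tr}_B(G^cK). \tag{A3}
$$

Both expressions in Eq. (8) equal this integer.

Moving the cut across cell $x$ changes $\theta$ by the projector $P_x$. For large $|E|$,

$$
\operatorname{tr}\Gamma G[P_x,H]=-\operatorname{tr}P_x\Gamma(HG+GH)=-2\operatorname{tr}P_x\Gamma(EG-1).
$$

The outer members involve only finite sums, so their equality continues along the ray. The right side tends to $2\operatorname{tr}P_x\Gamma=0$. Hence $\nu_c$ is independent of the cut.

Finally, for complex $\lambda$ the Green function of $H+\lambda H_1$ is

$$
G+\lambda GH_1(1-\lambda GH_1)^{-1}G,
$$

where the inverse is taken on the finite support of $H_1$. This continues meromorphically. It has a limit anticommuting with $\Gamma$ whenever $\det(1-\lambda G^cH_1)\neq0$. The resulting index is a rational function of $\lambda$ that is integer valued off a finite set. It is therefore constant, which completes the proof of Theorem 2.

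## APPENDIX B: WEAK-COUPLING DYNAMICS

Quantum jumps lead only to the vacuum, so the single-excitation amplitudes evolve with the effective Hamiltonian. Eliminating the bath gives

$$
\dot c(t)=-\Omega^2\int_0^t\dot M(t-t')c(t')\,dt'. \tag{B1}
$$

Define $N(t)=\int_0^t(M-iX)\,dt'$. For large $\eta$, two integrations by parts give

$$
PG(E_a+i\eta)P^\dagger=-i\int_0^\infty e^{-\eta t}\dot M\,dt=X-i\eta^2\int_0^\infty e^{-\eta t}N(t)\,dt .
$$

The right side is analytic for $\operatorname{Re}\eta>0$. For real $\eta$ it differs from $X$ by at most $C_2\eta$, which identifies $X$. Also $\|X\|\le C_1$, since $iX$ is the time average of $M$.

Integrating Eq. (B1) by parts gives

$$
\dot c=-\Omega^2\Big[M(t)c(0)+\int_0^tM(t-t')\dot c(t')\,dt'\Big].
$$

Gronwall's inequality then yields $\|\dot c\|\le C_1\Omega^2e^{C_1\Omega^2t}$.

Integrating Eq. (B1) in time and inserting $M=iX+\dot N$ gives

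$$
c(t)=c(0)-i\Omega^2X\int_0^tc\,dt'-\Omega^2\xi(t),\qquad
\xi(t)=N(t)c(0)+\int_0^tN(t-t')\dot c(t')\,dt'.
$$

The bound on $\dot c$ implies $\|\xi(t)\|\le C_2e^{C_1\Omega^2t}$. Thus the error $e(t)=c(t)-e^{-i\Omega^2Xt}c(0)$ obeys

$$
\|e(t)\|\le C_1\Omega^2\int_0^t\|e\|\,dt'+C_2\Omega^2e^{C_1\Omega^2t}.
$$

A second application of Gronwall's inequality proves Eq. (11).

## APPENDIX C: EDGE RESPONSE

### 1. Trace identity

Let $U=e^{-iHt}$ and $D=e^{-iH_{\rm R}t}-\theta U\theta$. Cutting the chain subtracts the finite-rank operator $V=V_++V_-$ from $H$. By Duhamel's formula, $D$ is trace class and differentiable in trace norm. It satisfies

$$
i\dot D=H_{\rm R}D-V_+U\theta=DH_{\rm R}-\theta UV_- .
$$

Average the two expressions, multiply by $\Gamma$, and take the trace. The terms containing $H_{\rm R}$ cancel because $\Gamma$ anticommutes with it. What remains is $i\dot I=\frac12\operatorname{tr}\Gamma UK$. Since $I(0)=0$,

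$$
I(t)=-\tfrac i2\operatorname{tr}\Gamma M(t)K,
$$

with $M$ taken on $W$. Equation (10) with $X=G^c_W$ now gives Eq. (13).

### 2. Edge singularity

The Green function of the cut chain, compressed to $W$, is $(1+G_WV)^{-1}G_W$. The determinant of $1+G_WV$ tends to one at infinity, so this expression continues meromorphically. Denote its block on $x\ge1$ by $g$.

For large $|E|$, we have $Q=G\theta(E-H)$ and

$$
\theta(E-H)\big[\bar\theta+(E-H_{\rm R})^{-1}V_+\big]=-V_++V_+=0.
$$

Hence $Q_W(\bar\theta_W+gV_+)=0$, and this identity continues along the ray. By Eq. (A2), $\dim\ker Q_W=\operatorname{rank}\bar\theta_W$. Away from poles, it follows that

$$
\ker Q_W=\{v+gV_+v:\ v\in\operatorname{Ran}\bar\theta_W\}. \tag{C1}
$$

Let $Y=\ker Q^c_W\cap\operatorname{Ran}\theta_W$. Equation (A3) and a dimension count give $\dim Y\ge|\nu_c|$. The count uses sublattice $A$ if $\nu_c>0$ and sublattice $B$ if $\nu_c<0$.

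For $v\in Y$, put $w=(1-Q_W)v\in\ker Q_W$ and $\epsilon=\|Q_W-Q_W^c\|$. Then $\|w-v\|\le\epsilon\|v\|$. By Eq. (C1), $g$ maps $V_+\bar\theta w$ to $\theta w$, while

$$
\|V_+\bar\theta w\|\le\epsilon\|V_+\|\,\|v\|,\qquad \|\theta w\|\ge(1-\epsilon)\|v\|.
$$

For $\epsilon<1$, the vectors $V_+\bar\theta w$ therefore span a space of dimension $\dim Y$, on which $g$ expands norms by at least $(1-\epsilon)/(\epsilon\|V_+\|)$. Since $\epsilon\to0$, Theorem 4(b) follows.

## APPENDIX D: COMPARISON WITH THE MIRAGE BATH

### 1. Winding formula

Suppose that $G^c_{xy}=-\oint z^{x-y}H(z)^{-1}dz/(2\pi iz)$ on some cycle. Write $b(z)=\sum_jb_jz^j$. Since $\sum_x(\theta_x-\theta_{x+j})=-j$, Eq. (8) becomes

$$
\nu_c=-\sum_jj\operatorname{tr}\big(b_jG^{c,AB}_{j,0}\big)=\oint\frac{dz}{2\pi i}\operatorname{tr}\big(b^{-1}b'\big)=\operatorname{wind}\det b. \tag{D1}
$$

### 2. Proof of Theorem 5(a)

The moduli of the roots are continuous, and $|z_m|<|z_{m+1}|$ on the closed ray. We can therefore choose a continuous real $\mu(\eta)$, zero for large $\eta$, with $|z_m|<e^{\mu(\eta)}<|z_{m+1}|$.

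For any bounded finite-range operator, periodic or not, define $(H_\mu)_{xy}=e^{-\mu(x-y)}H_{xy}$. In the periodic case its symbol is $H(e^\mu z)$. Thus $i\eta-H_{\mu(\eta)}$ is boundedly invertible for every $\eta\ge0$.

Wherever the inverse exists, set

$$
F_{xy}(E,\mu)=e^{\mu(x-y)}\big[(E-H_\mu)^{-1}\big]_{xy}.
$$

This is jointly analytic in $E$ and $\mu$. An imaginary shift of $\mu$ conjugates $H_\mu$ by a diagonal unitary and leaves $F$ unchanged, so $\partial_\mu F=0$. The functions $F(E,\mu(\eta))$ therefore continue $G$ analytically along the closed ray.

At $E=0$ the inverse anticommutes with $\Gamma$, which establishes the causal gap. In the periodic case $F=G^f$, and Eq. (D1) gives $\nu_c=\nu_f$.

For a sublattice-symmetric perturbation $H_1$ of range $R'$,

$$
\|(H_1)_\mu\|\le(2R'+1)e^{|\mu|R'}\|H_1\|.
$$

The unperturbed inverses are bounded uniformly in $\eta\geq0$, and $\mu(\eta)$ is bounded. For small $\|H_1\|$, a Neumann series shows that the same construction applies to $H+\lambda H_1$ for all $0\le\lambda\le1$. The index is continuous in $\lambda$ and is an integer, so it is constant.

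### 3. Proof of Theorem 5(b)

Near any point of the closed ray, surround the inner roots and the origin by small fixed circles that exclude the outer roots. Integrating $z^{x-y-1}[E-H(z)]^{-1}/(2\pi i)$ over these circles continues $G_{xy}$ analytically. At $E=0$ the integrand anticommutes with $\Gamma$, so there is a causal gap.

For large $\ell$ the origin contributes no residue to $G^c_{\ell,0}$. Hence

$$
G^c_{\ell,0}=\sum_\zeta p_\zeta(\ell)\,\zeta^\ell,
$$

where $\zeta$ runs over the distinct nonzero inner roots. Each matrix polynomial $p_\zeta$ is nonzero, because $H(z)^{-1}$ has a pole at every nonzero finite root of $\det H(z)$. The radius of convergence of the generating function then shows that $\rho_+$ is the largest inner modulus.

The same argument outside the contour shows that $1/\rho_-$ is the smallest outer modulus. So $\rho_+\rho_-<1$ implies that the inner roots are the $m$ smallest, and thus that $G^c=G^f(0)$.

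Conversely, the same calculation for $G^f(0)$ gives the product $|z_m|/|z_{m+1}|<1$. This proves Eq. (14).

## APPENDIX E: EXPLICIT BATHS

### 1. Baths with a real contour

Consider a two-band bath. Suppose that a closed rectifiable curve $\mathcal C\subset\mathbb C\setminus\{0\}$ winds once around the origin, and that $ab$ is real and at least $\delta^2>0$ on it. Symbols that are real on a curve were studied in Ref. [19]; we use no result from that work.

The integral of a Laurent polynomial on $\mathcal C$ equals its integral on the unit circle. Expanding in $1/E$ therefore gives

$$
G_{xy}(E)=\oint_{\mathcal C}\frac{dz}{2\pi iz}\,z^{x-y}\,\frac{E+H(z)}{E^2-a(z)b(z)}. \tag{E1}
$$

This is analytic off two real intervals that exclude zero. Hence there is a causal gap, and Eq. (D1) gives $\nu_c=\operatorname{wind}_{\mathcal C}b$.

The propagator has the same contour representation, with

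$$
e^{-iH(z)t}=\cos(t\sqrt{ab})-iH(z)\,\frac{\sin(t\sqrt{ab})}{\sqrt{ab}}.
$$

This is bounded on $\mathcal C$ uniformly in $t$. The matrix elements of $M$ and $N$ are the contour integrals of $(1-e^{-iHt})(iH)^{-1}$ and $-(1-e^{-iHt})(iH)^{-2}$, respectively. Thus Eq. (10) holds at $E_a=0$ for every finite set of sites.

### 2. Proof of Theorem 1

*Zeros.* The cubics $p_\pm=z^2(u\mp s)$ are monic and satisfy

$$
p_\pm(1)=-2s(1-s)^2\mp s<0,\qquad p_\pm(-1)=-2s(1+s)^2\mp s<0.
$$

The first inequality gives $1<\beta_-<\beta_+$. Write $p_\pm=(z-\beta_\pm)q_\pm$. Each quadratic $q_\pm$ is positive at $z=1$ and $z=-1$, and has constant term $s/\beta_\pm\in(0,1)$. Its zeros therefore lie in the open unit disk, and neither is positive.

Consequently $a=-z^{-4}q_+q_-$ has four zeros in the unit disk, and $a(\infty)=-1$.

*Part (a).* The unit circle separates the four smallest roots of $ab$ from $\beta_\pm$, so it is the mirage contour at $E=0$. Both $a$ and $b$ have zero winding on it, and $\nu=\nu_f=0$.

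The function $1/b$ is analytic in the closed disk, and $1/a$ is analytic in the closed exterior, including infinity. Thus $G^{AB}_{xy}(0)=0$ for $x>y$ and $G^{BA}_{xy}(0)=0$ for $x<y$, for both the PBC and mirage baths. The diagonal self-energies vanish by sublattice symmetry.

On a finite open chain, $a$ and $b$ are triangular Toeplitz matrices. Their inverses are the truncations of the infinite triangular inverses. The same matrix elements therefore vanish, and $\|H^{-1}\|$ is bounded independently of the length. This keeps all eigenvalues away from $\omega_0$.

*The contour.* Write $z=re^{i\varphi}$ and $v=\cos\varphi/r-s$. Direct expansion gives

$$
\operatorname{Re}u=-2sv^2+(r^2-1)v+s\,(r^2-1)^2/r^2 .
$$

Solving the quadratic shows that $\operatorname{Re}u=0$ whenever

$$
\cos\varphi=\Phi(r)\equiv sr+\frac{(r^2-1)(r+S)}{4s},\qquad S=\sqrt{r^2+8s^2}. \tag{E2}
$$

For $r\ge3/5$ we have $2rS\ge2r^2>1-r^2$, so

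$$
\Phi'(r)=s+\frac{r+S}{4s}\Big(2r+\frac{r^2-1}{S}\Big)>0.
$$

Moreover $\Phi(\infty)=\infty$, and $s\le1/5$ gives

$$
\Phi(3/5)\le\tfrac3{25}-\tfrac4{25}\big(3+\sqrt{17}\big)<-1.
$$

Thus $r=\Phi^{-1}(\cos\varphi)>3/5$ defines a smooth simple curve $\mathcal C$ around the origin, symmetric under complex conjugation. On it, $ab=s^2+|u|^2\ge s^2$, so Appendix E 1 applies.

The curve meets the positive axis once, at the zero of $u$, which lies between $\beta_-$ and $\beta_+$. Therefore $\nu_c=\operatorname{wind}_{\mathcal C}b=1$.

Since $ab>0$ on $\mathcal C$, the winding of $a$ is $-1$. Exactly one zero of $a$, counted with multiplicity, thus lies outside $\mathcal C$. By symmetry it is real, and hence negative, so it is the leftmost real zero $z_*$. It is simple, and $a(-\infty)=-1$ gives $a'(z_*)>0$.

*Part (b).* Evaluate Eq. (E1) at $E=0$, using the residue at $\beta_-$ for one element and the exterior residue at $z_*$ for the other:

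$$
G^{c,AB}_{\ell,0}=\frac{\beta_-^{\ell-1}}{\beta_+-\beta_-},\qquad
G^{c,BA}_{0,\ell}=\frac{z_*^{-\ell-1}}{a'(z_*)}. \tag{E3}
$$

For odd $\ell$ their product is $\kappa_\ell^2>0$. The matrix $X$ is off diagonal with $X^2=\kappa_\ell^2$, so Theorem 3 gives Eq. (6).

As a check, the sum rule reads

$$
(\beta_++\beta_-)G^{c,AB}_{1,0}-2G^{c,AB}_{2,0}=1,
$$

which Eq. (E3) satisfies.

*Part (c).* Let $a_{\rm R},b_{\rm R}$ be the half-chain blocks. For large $|E|$,

$$
g^{AA}=E^{-1}\big[1+a_{\rm R}(E^2-b_{\rm R}a_{\rm R})^{-1}b_{\rm R}\big].
$$

Since $b_{\rm R}$ is upper triangular, $b_{\rm R}a_{\rm R}$ is the Toeplitz operator with symbol $ab$. Factor

$$
E^2-ab=(z-\zeta_1)(z-\zeta_2)\prod_{j=3}^6(1-\zeta_j/z),
$$

where $\zeta_{1},\zeta_2$ are the roots outside $\mathcal C$. The two factors give upper and lower triangular operators, so the $(1,1)$ element of the inverse is $1/(\zeta_1\zeta_2)$. Using $a(\infty)=-1$ and $b(0)=\beta_+\beta_-$, we obtain

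$$
g^{AA}_{11}(E)=\frac1E\Big(1-\frac{\beta_+\beta_-}{\zeta_1\zeta_2}\Big). \tag{E4}
$$

No root crosses $\mathcal C$ while $E$ stays off the two real intervals of Eq. (E1). The algebraic function $\zeta_1\zeta_2$ is therefore analytic there, with modulus at least $(3/5)^2$. At $E=0$ it equals $\beta_+z_*$.

Collapse the inverse Laplace contour onto the pole and the two intervals. The jump across the intervals is bounded, so their contribution vanishes as $t\to\infty$ by the Riemann-Lebesgue lemma. The residue $1-\beta_-/z_*$ gives Eq. (7).

### 3. Proof of Theorem 5(c)

The bath (5) has $(\nu_c,\nu_f)=(1,0)$. The substitution $z\to z^p$, for a nonzero integer $p$, multiplies both indices by $p$. The substitution $(a,b)\to(z^{-k}a,z^kb)$ adds $k$ to both. Each operation preserves the existence of a real contour, and together they give every unequal pair. Equal pairs follow from $a=z^{-k}$, $b=z^k$.

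For the open set, start from

$$
a=(5/z-1)(1-4/z)^7,\qquad b=z+6,\qquad f=ab.
$$

The circle $|z|=11/2$ is the mirage contour, so $\nu_f=0$. Apart from the critical point of multiplicity six at $z=4$, the critical points of $f$ are the three zeros of

$$
\frac{zf'}{f}=1+\frac5{z-5}-\frac6{z+6}+\frac{28}{z-4}.
$$

This function equals $-47/684$ at $z=-14$. Its signs at infinity and near its poles then place one zero in each of $(-\infty,-14)$, $(-14,-6)$, and $(4,5)$. All critical values are therefore real.

Let $\lambda_1$ and $\lambda_2$ be the values of $f$ at the rightmost and leftmost critical points. The product formula for $f$ gives $0<\lambda_1<1$ and $\lambda_2>10$.

Consider the inverse branch $\zeta(\lambda)\sim-\lambda$ of $f$ near infinity. It continues to both open half-planes, which contain no critical value. It also continues across $(-\infty,\lambda_1)$ and $(\lambda_2,\infty)$, because $f$ is monotone beyond its extreme critical points. Thus $\zeta$ is analytic and nonzero on $\mathbb C\setminus[\lambda_1,\lambda_2]$.

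Its boundary values on the slit stay away from $0$ and $\infty$, since $f$ has poles there. They are piecewise analytic, with Puiseux expansions at finitely many points. Hence they form a closed rectifiable curve $\mathcal C$ on which $f\ge\lambda_1$.

Shrinking an ellipse onto the slit and applying $\zeta$ deforms a large loop into $\mathcal C$. The deformation never meets the origin, and the only zero of $f$ it meets is $\zeta(0)=5$. So $\mathcal C$ winds once around both $0$ and $-6$. Appendix E 1 now gives a stationary response and $\nu_c=1$.

Finally, split the sevenfold zero of $a$ into seven nearby simple real zeros. Rolle's theorem gives six real critical points between them, and the other three persist. All nine critical points are then real and simple. This property, the inequalities $0<\lambda_1<\lambda_2$, and the separation of the roots by $|z|=11/2$ persist under all small real changes of the coefficients of $a$ and $b$. The argument above therefore applies on an open set.
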